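\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum decoherence of multiphoton dressed states in a one-dimensional coupled-resonator waveguide with an atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of dressed states with an arbitrary number $N$ of excitations is studied for a lossy coupled-resonator waveguide containing a lossy two-level system. We prove that bound states exist on both sides of the continuum for every $N$, coupling strength and detuning. Their binding energies and decay rates follow from one cubic equation, with relative errors $O(N^{-1/2})$ and $O(N^{-1/4})$ that are uniform in all parameters. At fixed parameters the binding energy grows as $N^{1/3}$ and the atomic population tends to $1/2$. The deviation from exponential decay is bounded for all times, without assuming that the loss is smaller than the gap to the continuum.
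\end{abstract}

\maketitle

\section{Introduction}

An emitter placed in a medium with a finite photonic band cannot radiate all of its excitation away. Part of the light stays around it and forms an atom-photon bound state \cite{John}. A one-dimensional (1D) coupled-resonator waveguide (CRW) with a two-level system (TLS) inside is a simple medium of this kind \cite{Zhou}, and such bound states have been observed in superconducting circuits \cite{Liu,Sundaresan}. In any device the resonators leak and the TLS decays, so these states have a finite lifetime.

Lu, Zhou, Fu and Kuang \cite{Lu} attached a separate bath to each resonator and to the TLS. For one excitation, and in the Wigner--Weisskopf approximation, they found that a dressed state decays at the average of the two bare rates, weighted by its photonic and atomic populations. Calaj\'o \emph{et al.} \cite{Calajo} later treated the one-excitation spectrum at finite loss.

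Less is known for $N>1$ excitations, because the TLS saturates and the photons interact. Calaj\'o \emph{et al.} \cite{Calajo} and Shi \emph{et al.} \cite{Shi} found multiphoton bound states of the lossless system and computed their energies and populations variationally. Reference \cite{Shi} also solves the cases $N\le3$, and argues for existence at all $N$ by continuation from limiting regimes. A recent account still rests the general case on variational and numerical evidence, and notes the lack of a simple analytic solution \cite{Misselwitz}. Rigorous work on the rotating-wave model has addressed a different question, namely which sector contains the overall ground state \cite{AraiSector}. To our knowledge, no controlled expression for the lifetime at general $N$ is available.

Here we extend the lifetime calculation of Ref.~\cite{Lu} to all $N$. We prove that the bound states always exist, and express their energy and decay rate in closed form with explicit error bounds. We then replace the Wigner--Weisskopf approximation by an inequality valid at all times. The main tool is a representation of the Hamiltonian as a sum of squares. It uses the familiar fact that the square of the Jaynes--Cummings interaction is a number operator. A related squaring argument was recently used to bound the photon number in the single-mode Rabi model \cite{Unanyan}.

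Section~\ref{s2} defines the model. Section~\ref{s3} establishes the bound states and locates their energies. Their decay rate is derived in Sec.~\ref{s4}, and the time evolution at finite loss in Sec.~\ref{s5}. Section~\ref{s6} gives the conclusions.

\section{\label{s2}Model}

The system S is an infinite CRW with a TLS in resonator $0$,
\begin{equation}
H_{\rm S}=\omega_c\sum_j a_j^\dagger a_j-\xi\sum_j(a_j^\dagger a_{j+1}+{\rm H.c.})+\Omega n_e+J(\sigma_+a_0+{\rm H.c.}),
\end{equation}
with $\xi,J>0$. We write $\sigma_+=\sigma_-^\dagger=|e\rangle\langle g|$, $n_e=|e\rangle\langle e|$ and $\sigma_z=2n_e-1$. The excitation number $N=n_e+\sum_ja_j^\dagger a_j$ is conserved, and $H_{\rm S}$ is bounded at fixed $N$.

As in Ref.~\cite{Lu}, each resonator and the TLS exchange excitations with their own oscillator bath, which is initially empty. We take the baths to be spectrally flat, with amplitude damping rates $\gamma_c\ge0$ and $\gamma_A\ge0$. The part of the total state in which all baths are still empty then evolves under $H_{\rm S}-iD$ \cite{Plenio}, where
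\begin{equation}
D=\gamma_c\sum_ja_j^\dagger a_j+\gamma_An_e=N\gamma_c+\eta n_e\ge0,\qquad \eta=\gamma_A-\gamma_c .
\end{equation}
This part fixes both the survival of an $N$-excitation state and its coherence with the vacuum.

The two ends of the spectrum can be treated together. Let $h_{jl}=\xi(2\delta_{jl}-\delta_{j,l+1}-\delta_{j,l-1})$, so that $h\ge0$, and define
\begin{equation}
H=\sum_{jl}h_{jl}a_j^\dagger a_l+\Delta n_e-J(\sigma_+a_0+{\rm H.c.}).
\end{equation}
The change $|e\rangle\to-|e\rangle$ turns $H_{\rm S}$ into $N(\omega_c-2\xi)+H$, with $\Delta=2\xi+\Omega-\omega_c$. The change $a_j\to(-1)^ja_j$ turns it into $N(\omega_c+2\xi)-H$, with $\Delta=2\xi-\Omega+\omega_c$. Since $H$ and $D$ are real matrices, the evolutions under $H-iD$ and $-H-iD$ are complex conjugates. It therefore suffices to study the bottom of the spectrum of $H$ for arbitrary real $\Delta$.

We denote the restriction of $H$ to $N$ excitations by $H_N$, and the bottom of its spectrum by $E_N$. For a real one-photon wave function $f$ we put $a(f)=\sum_jf_ja_j$. The Green function of the empty CRW at energy $-x<0$ is
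\begin{equation}
\langle j|(h+x)^{-1}|0\rangle=G(x)e^{-\kappa_x|j|},\qquad
G(x)=\frac1{2\xi\sinh\kappa_x}=\frac1{\sqrt{x(x+4\xi)}},
\label{green}
\end{equation}
where $x=2\xi(\cosh\kappa_x-1)$ and $|j\rangle$ is the one-photon state at site $j$.

\section{\label{s3}Stationary states with $N$ excitations}

We first locate the continuum with the pull-through formula, a standard device for spin-boson models \cite{Arai}. Let $\psi$ be a unit vector with $N$ excitations and let $x=E_{N-1}-E>0$. Commuting $a_j$ through $H$ gives
\begin{equation}
(H_{N-1}-E)a_j\psi+\sum_lh_{jl}a_l\psi=J\delta_{j0}\sigma_-\psi+a_j(H_N-E)\psi .
\end{equation}
The operator acting on the sequence $(a_j\psi)_j$ on the left is at least $x$. We invert it with Eq.~(\ref{green}) and the spectral decomposition of $H_{N-1}$, and obtain
\begin{equation}
\|a_j\psi\|\le JG(x)e^{-\kappa_x|j|}+r_j,\qquad \sum_jr_j^2\le\frac N{x^2}\|(H_N-E)\psi\|^2 .
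\label{tail}
\end{equation}

Suppose that $(H_N-E)\psi_n\to0$ for a sequence of unit vectors. By Eq.~(\ref{tail}), the limiting probability of finding any photon at $|j|>\ell$ tends to zero as $\ell\to\infty$. The states with all photons at $|j|\le\ell$ span a finite-dimensional space, so $\psi_n$ has a convergent subsequence. By Weyl's criterion, the spectrum of $H_N$ below $E_{N-1}$ is discrete. Equation~(\ref{tail}) also shows that the corresponding eigenstates are exponentially localized. These are the states we call bound states.

In the occupation basis the off-diagonal elements of $H_N$ are nonpositive and connect all basis states. The Perron--Frobenius theorem \cite{RS} then says that if $E_N$ is an eigenvalue, it is nondegenerate and its eigenvector $\Psi_N$ has strictly positive amplitudes.

We now show by induction that $E_N<E_{N-1}$. For $N=1$ the bound-state condition is $x+\Delta=J^2G(x)$. It has exactly one positive root, so $E_1=-x<0=E_0$. For $N\ge2$, take $\psi=a^\dagger(f)\Psi_{N-1}$ with $f_j=e^{-\kappa_x|j|}$ and any $x>0$. From $[H,a^\dagger(f)]=a^\dagger(hf)-Jf_0\sigma_+$ we find
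\begin{equation}
\langle\psi|H-E_{N-1}|\psi\rangle=-x\|\psi\|^2+\frac{1+\sum_jf_j\langle a_0^\dagger a_j\rangle}{G(x)}-J\sum_jf_j\langle\sigma_+a_j\rangle ,
\end{equation}
with averages taken in $\Psi_{N-1}$. As $x\to0$ the second term vanishes, because $G(x)\to\infty$ while its numerator stays bounded by Eq.~(\ref{tail}). By positivity of the amplitudes, the last term is at most $-J\langle\sigma_+a_0\rangle<0$. Hence
\begin{equation}
E_N<E_{N-1}\qquad\text{for all }N\ge1,\ J>0\text{ and }\Delta .
\label{exist}
\end{equation}
If $f$ is instead a broad packet far from the TLS, the same commutator shows that the continuum does begin at $E_{N-1}$. Every sector of $H_{\rm S}$ thus has a nondegenerate bound state below the continuum and another above it.

To locate these states, let $\Lambda>|\Delta|$ be the unique root of
\begin{equation}
(\Lambda^2-\Delta^2)\sqrt{J^4+4\xi^2\Lambda^2}=4NJ^4 .
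\label{cubic}
\end{equation}
After squaring, this is a cubic equation for $\Lambda^2$. The root plays the role of a generalized Rabi frequency. We define $\kappa$ and the other auxiliary quantities by
\begin{equation}
v=\frac{J^2}\Lambda=2\xi\sinh\kappa,\qquad \mu=2\xi(\cosh\kappa-1),\qquad u=\tanh\kappa ,
\end{equation}
and put
\begin{equation}
P=\frac12\Big(1-\frac\Delta\Lambda\Big),\qquad \mathcal E=-N\mu-\Lambda P^2 .
\label{PE}
\end{equation}
Then $\Lambda=J^2G(\mu)$, and Eq.~(\ref{cubic}) reads $\Lambda^2-\Delta^2=4NJ^2u$. Consequently
\begin{equation}
Nvu=\Lambda P(1-P),\qquad \frac12\le\frac\mu{vu}=\frac{\cosh\kappa}{1+\cosh\kappa}\le1 .
\label{rel}
\end{equation}

For an upper bound we use a special case of the ansatz of Ref.~\cite{Shi}. It is the state $\sqrt{1-P}\,|n,g\rangle+\sqrt P\,|n-1,e\rangle$, with all photons in the mode $\sqrt u\,e^{-\kappa|j|}$. Its energy is
\[
(vu-\mu)(n-P)+\Delta P-2vu\sqrt{nN}.
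\]
Taking $n=N$, and then $n=N-1$ when $N\ge2$, gives
\begin{equation}
E_N\le\mathcal E,\qquad E_{N-1}\le\mathcal E+\frac{2\Lambda P(1-P)}N .
\label{upper}
\end{equation}
Here and below $\Lambda$, $P$ and $\mathcal E$ refer to the sector $N$.

For the lower bound, consider any boson mode $b$ and put $X_b=\sigma_+b+b^\dagger\sigma_-$. Since $X_b^2=b^\dagger b+n_e$ and $\{X_b,\sigma_z\}=0$, for $v',J'>0$ we have
\begin{equation}
v'b^\dagger b+\Delta'n_e-J'X_b=\frac1{\Lambda'}\Big(\frac{\Lambda'+d'\sigma_z}2-J'X_b\Big)^2-\frac{(\Lambda'-d')^2}{4\Lambda'},
\label{square}
\end{equation}
where $\Lambda'=J'^2/v'$ and $d'=\Delta'-v'$.

To apply this identity we reduce the CRW to one mode. Define
\begin{equation}
w=(h+\mu+\Lambda)^{-1}|0\rangle,\qquad M_m=\langle w|(h+\mu)^m|w\rangle,\qquad c_j=a_j-Jw_j\sigma_- ,
\end{equation}
and choose $b=a(w)/\sqrt{M_0}$. Because $|0\rangle=(h+\mu)w+\Lambda w$,
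\begin{equation}
H+\mu\sum_ja_j^\dagger a_j=\sum_{jl}c_j^\dagger(h+\mu)_{jl}c_l-J\Lambda\sqrt{M_0}\,X_b+(\Delta-J^2M_1)n_e .
\label{reduce}
\end{equation}
The Cauchy--Schwarz inequality gives $h+\mu\ge|w\rangle\langle w|/M_{-1}$. Moreover, $\sum_jw_jc_j=\sqrt{M_0}\,b-JM_0\sigma_-$. The right side of Eq.~(\ref{reduce}) is therefore at least the left side of Eq.~(\ref{square}), with
\begin{equation}
v'=\frac{M_0}{M_{-1}},\qquad J'=J\sqrt{M_0}\,(\Lambda+v'),\qquad \Delta'=\Delta-L,\qquad L=J^2(M_1-v'M_0).
\end{equation}
The moments obey
\begin{equation}
M_1+2\Lambda M_0+\Lambda^2M_{-1}=G(\mu),\qquad M_1+\Lambda M_0=G(\mu+\Lambda)\equiv\rho\,G(\mu).
\label{moments}
\end{equation}
The first relation gives $\Lambda'=\Lambda-L$, so that $\Lambda'-d'=2\Lambda P+v'$. Dropping the square in Eq.~(\ref{square}) and using $\sum_ja_j^\dagger a_j\le N$, we arrive at
\begin{equation}
E_N\ge-N\mu-\frac{(2\Lambda P+v')^2}{4(\Lambda-L)} .
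\label{lower}
\end{equation}

It remains to estimate $v'$ and $L$. Equations~(\ref{green}) and (\ref{rel}) give $\rho^2\le\mu/\Lambda\le P(1-P)/N$, so $\rho\le1/4$ for $N\ge4$. Equation~(\ref{moments}) gives $L\le\rho\Lambda$, $\Lambda M_0\le\rho G(\mu)$ and $\Lambda^2M_{-1}\ge(1-2\rho)G(\mu)$. Hence $v'\le2\rho\Lambda$, and Eq.~(\ref{lower}) yields
\[
\frac{\mathcal E-E_N}\Lambda\le\frac{(P+\rho)^2}{1-\rho}-P^2\le\frac43P\Big(\frac3{2\sqrt N}+\frac1N\Big)\le\frac{3P}{\sqrt N}.
\]
Together with Eq.~(\ref{upper}), this shows that for $N\ge4$ the energy $E$ of \emph{every} bound state satisfies
\begin{equation}
-\frac{3\Lambda P}{\sqrt N}\le E-\mathcal E\le\frac{2\Lambda P}N .
\label{energy}
\end{equation}
Equation~(\ref{rel}) implies $|\mathcal E|\ge\Lambda P/2$. Thus $|E/\mathcal E-1|\le6/\sqrt N$, whatever the values of $\xi$, $J$ and $\Delta$.

\section{\label{s4}Many-particle spontaneous emission}

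Let $\Psi$ be any normalized bound state of $H_N$ with energy $E$, and put $K=H_N-E$. Averages now refer to $\Psi$. Its Wigner--Weisskopf rate is
\begin{equation}
\Gamma=\langle D\rangle=N\gamma_c+(\gamma_A-\gamma_c)p,\qquad p=\langle n_e\rangle .
\label{rate}
\end{equation}
For $N=1$ this is the rate of Ref.~\cite{Lu}. For every $N$ the level $E_N$ is simple and isolated, so Eq.~(\ref{rate}) gives its decay rate to first order in the loss. The task is to find $p$ without knowing $\Psi$.

A shift of $\Delta$ adds a multiple of $n_e$ to $H$. We can therefore obtain $p$ from the energy bounds at nearby detunings, as in the usual convexity argument of statistical mechanics. We need the derivatives of $\mathcal E$, $\Lambda$ and $P$ with respect to $\Delta$.

The number $\mathcal E$ is the value of $-N\mu+\Delta P-J^2G(\mu)P(1-P)$. This expression is stationary in $P$ by Eq.~(\ref{PE}). It is stationary in $\mu$ by Eq.~(\ref{rel}), since $J^2\,dG/d\mu=-\Lambda/(vu)$. Hence $\partial_\Delta\mathcal E=P$. Next, $d\ln u/d\ln\Lambda=-(1-u^2)$. Differentiating $\Lambda^2-4NJ^2u=\Delta^2$ and $P(1-P)=NJ^2u/\Lambda^2$ then gives
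\begin{equation}
|\partial_\Delta\Lambda|\le|1-2P|,\qquad
|\partial_\Delta P|=\frac{(3-u^2)P(1-P)}\Lambda\,\frac{|\partial_\Delta\Lambda|}{|1-2P|}\le\frac{3P}\Lambda ,
\end{equation}
where the point $\Delta=0$ is included by continuity.

Under a shift of $\Delta$ by at most $\Lambda/4$, the root $\Lambda$ changes by at most a quarter of its value, and $P$ grows by at most a factor $(4/3)^3$. On this interval $|\partial_\Delta^2\mathcal E|\le10P/\Lambda$, and the quantity $3\Lambda P$ stays below $9\Lambda P$, where the bounds refer to the unshifted values. Applying Eq.~(\ref{energy}) at the detunings $\Delta\mp\tau\Lambda$, with $0<\tau\le1/4$, gives
\[
H_N\mp\tau\Lambda n_e\ge\mathcal E\mp\tau\Lambda P-\Lambda P\,(5\tau^2+9N^{-1/2}).
\]
Since $E\le\mathcal E+\Lambda PN^{-1/2}$, we obtain the operator inequalities
\begin{equation}
\pm\tau\Lambda(n_e-P)\le K+15\Lambda P\tau^2,\qquad N^{-1/4}\le\tau\le\tfrac14 .
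\label{form}
\end{equation}
Averaging them in $\Psi$ with $\tau=N^{-1/4}$ shows that $|p/P-1|\le15N^{-1/4}$ for $N\ge256$. For these $N$ the decay rate of every bound state is therefore
\begin{equation}
\Gamma=N\gamma_c+\frac{\gamma_A-\gamma_c}2\Big(1-\frac\Delta\Lambda\Big)(1+\zeta),\qquad|\zeta|\le15N^{-1/4},
\label{main}
\end{equation}
with $\Lambda$ given by Eq.~(\ref{cubic}). The error bound contains none of the model parameters. It holds equally at weak coupling, at strong coupling and at the band edge.

A second estimate holds for all $N\ge1$ and is sharper when $\Lambda$ exceeds the bandwidth. The Cauchy--Schwarz inequality gives $h+\mu\ge|0\rangle\langle0|/G(\mu)=v|0\rangle\langle0|$. Hence
\[
A=\sum_{jl}(h+\mu)_{jl}a_j^\dagger a_l-va_0^\dagger a_0\ge0 .
\]
Now apply Eq.~(\ref{square}) with $b=a_0$, $v'=v$, $J'=J$ and $\Delta'=\Delta+\mu$. The result is the identity
\begin{equation}
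H_N=-N\mu-\Lambda q^2+A+\frac{R^2}\Lambda,\qquad R=\frac{\Lambda+d\sigma_z}2-JX_{a_0},
\end{equation}
where
\begin{equation}
d=\Delta+\mu-v,\qquad q=\frac12\Big(1-\frac d\Lambda\Big)=P+\frac{\xi(1-e^{-\kappa})}\Lambda .
\end{equation}
Thus $(A+R^2/\Lambda)\Psi=\epsilon\Psi$ for some $\epsilon\ge0$. By Eq.~(\ref{upper}), $\epsilon\le\Lambda\lambda^2$, with
\begin{equation}
\lambda^2=\begin{cases}q^2-P^2&\text{for }\Psi=\Psi_N,\\ q^2-P^2+2P(1-P)/N&\text{for any other bound state.}\end{cases}
\end{equation}
In particular $\|R\Psi\|\le\Lambda\lambda$.

Direct calculation gives $\{R,\sigma_z\}=d+\Lambda\sigma_z$ and $[H,\sigma_z]=[R,\sigma_z]$. It follows that
\begin{equation}
Kn_e\Psi=\Lambda(n_e-q)\Psi-\sigma_zR\Psi ,
\label{krylov}
\end{equation}
and so $\Lambda(p-q)=\langle\sigma_zR\rangle$. To estimate this average, multiply the anticommutator by $R$ on the right and use $R^2\Psi=\Lambda(\epsilon-A)\Psi$:
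\[
\langle\sigma_zR\rangle=\frac{\langle R\sigma_zR\rangle}\Lambda-\langle\sigma_zA\rangle+\epsilon\langle\sigma_z\rangle-\frac d\Lambda\langle R\rangle .
\]
The operator $A$ is nonnegative and commutes with $\sigma_z$. The first two terms together are therefore bounded in modulus by $\langle R^2/\Lambda+A\rangle=\epsilon$. We conclude that
\begin{equation}
|p-q|\le2\lambda^2+|1-2q|\,\lambda .
\label{finite}
\end{equation}
Equations~(\ref{rate}) and (\ref{finite}) enclose the decay rate in an explicit interval for every $N$. For $\Psi_N$ the interval shrinks to the exact Jaynes--Cummings value as $\xi\to0$.

Let now $N\to\infty$ at fixed $\xi$, $J$ and $\Delta$. Equation~(\ref{cubic}) gives $\Lambda=(2NJ^4/\xi)^{1/3}[1+O(N^{-2/3})]$. The quantities $\kappa$, $\lambda$ and $1-2q$ are $O(N^{-1/3})$, while $q-P=O(N^{-2/3})$. By Eq.~(\ref{rel}), $N\mu=\Lambda/8+O(N^{-1/3})$. Since $|E-\mathcal E|\le\Lambda\lambda^2$, we find
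\begin{subequations}
\label{asym}
\begin{align}
E&=-\frac38\Big(\frac{2NJ^4}\xi\Big)^{1/3}+\frac\Delta2+O(N^{-1/3}),\\
\Gamma&=N\gamma_c+\frac{\gamma_A-\gamma_c}2\Big[1-\Delta\Big(\frac\xi{2NJ^4}\Big)^{1/3}+O(N^{-2/3})\Big].
\end{align}
\end{subequations}
The $\sqrt N$ ladder known at strong coupling \cite{Calajo} is thus an intermediate regime. It corresponds to $2\xi\Lambda\ll J^2$ in Eq.~(\ref{cubic}), and for any $\xi>0$ it eventually gives way to the $N^{1/3}$ law.

In the opposite regime $2\xi\Lambda\gg J^2$, Eq.~(\ref{cubic}) reduces to
\begin{equation}
\frac{P(1-P)}{(1-2P)^3}\simeq\frac{NJ^4}{2\xi\Delta^3}.
\end{equation}
For $\Delta>0$, $P$ first grows linearly in $N$, as it would for independent photons. For $\Delta<0$ it starts near one. In both cases it approaches $1/2$ once $N\gg\xi|\Delta|^3/J^4$. The prolonged lifetime noted in Ref.~\cite{Lu} for $\gamma_A<\gamma_c$ therefore saturates, and the total reduction of the rate tends to $(\gamma_c-\gamma_A)/2$. For lossless resonators the rate tends to $\gamma_A/2$, however many photons are bound.

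\section{\label{s5}Dissipation beyond the Wigner--Weisskopf approximation}

Ordinary perturbation theory justifies Eq.~(\ref{rate}) when $|\eta|$ is much smaller than the distance from $E$ to the rest of the spectrum. By Eq.~(\ref{asym}), the gap $E_{N-1}-E_N$ tends to zero, so this condition fails at large $N$ for any fixed $\eta\ne0$. We now show that the relevant scale is $\Lambda$, which grows with $N$.

Let $U_t=e^{-i(K-iD)t}$, which is a contraction for $t\ge0$. If $\eta=0$, then $U_t\Psi=e^{-\Gamma t}\Psi$ exactly. Otherwise set
\begin{equation}
\tau=\Big(\frac{|\eta|}\Lambda+\frac1{\sqrt N}\Big)^{1/2},\qquad s=\tau\Lambda,\qquad \nu=30\Lambda P\tau^2,\qquad V=n_e-p ,
\end{equation}
and assume for the moment that $\tau\le1/50$.

The sum of the two inequalities (\ref{form}) gives $K\ge-\nu/2$. Their averages in $\Psi$ give $s|p-P|\le\nu/2$. Therefore $\pm sV\le K+\nu$, which means that $(K+\nu)^{-1/2}V(K+\nu)^{-1/2}$ has norm at most $1/s$. Because $K\Psi=0$, the vector $Y=(K+\nu)^{-1}V\Psi$ obeys
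\begin{equation}
\langle Y|K+\nu|Y\rangle\le\frac\nu{s^2},\qquad\|Y\|^2\le\frac2{s^2},\qquad|\langle Y|V|Y\rangle|\le\frac\nu{s^3}.
\label{Y}
\end{equation}

Consider the corrected state $\Phi=\Psi+i\eta Y$. Using $D-\Gamma=\eta V$ and $KY=V\Psi-\nu Y$, we get $(K-iD+i\Gamma)\Phi=\eta(D-\Gamma-i\nu)Y$. Integration of the equation of motion gives
\begin{equation}
U_t\Phi-e^{-\Gamma t}\Phi=-i\eta\int_0^te^{-\Gamma t'}U_{t-t'}(D-\Gamma-i\nu)Y\,dt' .
\label{duhamel}
\end{equation}
Note that $|\eta|/s\le\tau$, and put $y=|\eta|\nu/(\Gamma s)$. By Eq.~(\ref{Y}), the part of Eq.~(\ref{duhamel}) containing $\Gamma+i\nu$ has norm at most $\sqrt2\,(\tau+y)$.

For the part containing $D$, take any unit vector $\chi$. From $\partial_t\|U_t^\dagger\chi\|^2=-2\|D^{1/2}U_t^\dagger\chi\|^2$ we have $\int_0^\infty\|D^{1/2}U_t^\dagger\chi\|^2dt\le1/2$. The Cauchy--Schwarz inequality then bounds the norm of this part by
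\[
\frac{|\eta|\,\|D^{1/2}Y\|}{2\sqrt\Gamma}=\frac{|\eta|}2\Big(\|Y\|^2+\frac\eta\Gamma\langle Y|V|Y\rangle\Big)^{1/2}\le\frac\tau2\sqrt{2+y}.
\]
Replacing $\Phi$ by $\Psi$ on the left of Eq.~(\ref{duhamel}) costs at most $2\sqrt2\,\tau$. Altogether,
\begin{equation}
\|U_t\Psi-e^{-\Gamma t}\Psi\|\le3\sqrt2\,\tau+\sqrt2\,y+\frac\tau2\sqrt{2+y}.
\label{sum}
\end{equation}

To bound $y$, observe that $\Gamma\ge|\eta|p$. This is clear for $\eta>0$, and for $\eta<0$ it follows from $\Gamma\ge(N-1)\gamma_c\ge|\eta|$. Also $p\ge(1-15\tau)P\ge0.7P$. Hence $y\le30\tau P/p\le43\tau<1$, and the right side of Eq.~(\ref{sum}) is less than $100\tau$. If $\tau>1/50$, the same bound holds trivially, because the left side never exceeds $2$. For every bound state and all values of the parameters we have thus proved
\begin{equation}
\sup_{t\ge0}\big\|e^{-i(H_N-iD)t}\Psi-e^{-iEt-\Gamma t}\Psi\big\|\le100\Big(\frac{|\gamma_A-\gamma_c|}\Lambda+\frac1{\sqrt N}\Big)^{1/2}.
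\label{decay}
\end{equation}
For a given device the right side vanishes as $N\to\infty$. The exponential law becomes exact in the same limit in which the gap closes.

When $|\eta|$ is comparable to $\Lambda$, a second exponential appears. Define $\alpha(t)$ and $\beta(t)$ by
\begin{equation}
i\dot\alpha=-\Lambda q\beta,\qquad i\dot\beta=\Lambda\beta-i\eta(\alpha+\beta),\qquad\alpha(0)=1,\quad\beta(0)=0 .
\end{equation}
The eigenfrequencies of this system are $\frac12\big[\Lambda-i\eta\pm(\Lambda^2-\eta^2-2i\eta d)^{1/2}\big]$. By Eq.~(\ref{krylov}), the vector $\psi(t)=e^{-N\gamma_ct}(\alpha+\beta n_e)\Psi$ satisfies
\[
i\dot\psi-(K-iD)\psi=e^{-N\gamma_ct}\beta\,\sigma_zR\Psi .
\]
For every $N$ and arbitrary loss rates it follows that
\begin{equation}
\|U_t\Psi-\psi(t)\|\le\lambda\Lambda\int_0^te^{-N\gamma_ct'}|\beta(t')|\,dt' .
\label{two}
\end{equation}

Take $\gamma_c=0$, and let $N\to\infty$ at fixed $\xi$, $J$, $\Delta$ and $\eta/\Lambda>0$. On bounded intervals of $\Lambda t$ the error in Eq.~(\ref{two}) is $O(N^{-1/3})$. Since $\dot\beta(0)=-\eta$, the amplitude $\beta$ tends to a nonzero function of $\Lambda t$. The component of $U_t\Psi$ orthogonal to $\Psi$ then has limiting norm $|\beta|/2$. The requirement $|\eta|\ll\Lambda$ in Eq.~(\ref{decay}) therefore cannot be dropped.

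\section{\label{s6}Conclusion}

We have studied the decay of multiphoton dressed states in a CRW with a TLS inside, with independent flat baths at zero temperature. Bound states exist above and below the continuum for every excitation number [Eq.~(\ref{exist})]. One cubic equation gives their energies and decay rates, with errors that vanish at large $N$ uniformly in the parameters [Eqs.~(\ref{energy}) and (\ref{main})]. At large $N$ their decay is exponential whenever the difference of the bare rates is small compared with $\Lambda$, even if it exceeds the gap [Eq.~(\ref{decay})].

The constants in the uniform bounds have not been optimized, and Eqs.~(\ref{main}) and (\ref{decay}) are numerically informative only at very large $N$. For moderate $N$ and strong coupling, Eqs.~(\ref{finite}) and (\ref{two}) are the useful ones. We have not determined whether a sector can have more than one bound state on the same side of the continuum. The estimates above cover any such state.

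\end{document}
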